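# Invisible anisotropy: nonuniqueness in the Calderón problems for the biharmonic operator and for linear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer negatively the question whether boundary data determine a linear third-order perturbation of the biharmonic operator up to gauge. For all $m,n\ge2$ we construct smooth, compactly supported perturbations of $\Delta^m$ in $\mathbb R^n$ of order $2m-1$ that are invisible and pairwise gauge inequivalent. For $n\ge3$ we prove uniqueness up to gauge in a large class of operators, which for $m=2$ consists of those whose third-order coefficient has no trace-free part. We also show that uniqueness fails for smooth anisotropic elasticity. In dimensions two and three, every homogeneous isotropic body has arbitrarily small, smooth, compactly supported perturbations with exactly the same displacement-to-traction map. They do not arise from changes of variables.

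## 1. Results

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain and $B\Subset\Omega$ any ball. After translation and dilation, $B$ is the unit ball. We write $r=|x|$ and $t=\log r$.

### 1.1. Polyharmonic operators

The Cauchy data of an operator $\mathcal L$ of order $2m$ are
$$\mathcal C(\mathcal L)=\{(\partial_\nu^ju|_{\partial\Omega})_{0\le j<2m}:\ u\in H^{2m}(\Omega),\ \mathcal Lu=0\}.$$
They are unchanged by the gauge transformation $\mathcal L\mapsto g^{-1}\mathcal Lg$, where $g$ has no zeros and $g-1$ vanishes to order $2m$ on $\partial\Omega$.

For $\mathcal L=\Delta^m+Q$ and $n\ge3$, Krupchyk, Lassas and Uhlmann [KLU] proved uniqueness for $Q$ of order one. Bhattacharyya and Ghosh [BG] treated second-order perturbations of $\Delta^2$. The results for general $m$ reach order at most $m$ [BKS, BK, BFG]. Sahoo and Salo [SS] studied the linearized problem up to order $2m-1$. Bhattacharyya, Krupchyk, Sahoo and Uhlmann [BKSU] recovered *nonlinear* third-order perturbations of $\Delta^2$ and singled out the linear case as open. The expected answer was uniqueness up to gauge.

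**Theorem 1.** *Let $m,n\ge2$. For every $a\in C_c^\infty((-\infty,0);\mathbb C)$ there is an explicit operator $\mathcal L_a=\Delta^m+Q_a$, with $Q_a$ of order at most $2m-1$ and coefficients in $C_c^\infty(B)$, such that*
$$\mathcal C(\mathcal L_a)=\mathcal C(\Delta^m).$$
*We have $\mathcal L_0=\Delta^m$, and no two of the $\mathcal L_a$ are gauge equivalent. The coefficients of $Q_a$ tend to zero in $C^\infty$ with $a$. They are real if $a$ is real, and $\mathcal L_a$ is formally self-adjoint if $a$ is imaginary.*

The counterpart is a uniqueness theorem for operators
$$\mathcal L=\Delta^m+\sum_{j=0}^{m-1}Q_j(x,\nabla)\Delta^j,\qquad \operatorname{ord}Q_j\le m-j.\tag{1.1}$$

**Theorem 2.** *Let $n\ge3$. Let $\mathcal L_1,\mathcal L_2$ have the form (1.1), with complex coefficients in $C^\infty(\overline\Omega)$ that agree to infinite order on $\partial\Omega$. If $\mathcal C(\mathcal L_1)=\mathcal C(\mathcal L_2)$, then $\mathcal L_1=g^{-1}\mathcal L_2g$ for a smooth nowhere vanishing $g$ such that $g-1$ vanishes to infinite order on $\partial\Omega$.*

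The class (1.1) contains all perturbations of order at most $m$, and terms of every order up to $2m-1$. For $m=2$ it consists of the operators
$$\Delta^2+V\cdot\nabla\Delta+(\text{any operator of order two}).$$
The only excluded term is the trace-free part of the third-order tensor. By Theorem 1 that term cannot be admitted. For $m\ge3$ we do not claim that the class is maximal.

**Remark.** Theorem 1 conflicts with [SS, Theorem 2.3(1)], in the arXiv version. That statement says that for $m=2,3$ the kernel of the linearized problem consists of gauge directions. One can see directly that it needs correction. For $0\ne\phi\in C_c^\infty(\Omega)$, the iterated commutator $Q=(\operatorname{ad}\Delta)^{2m-1}\phi$ has order $2m-1$ and is a combination of the operators $\Delta^j\phi\Delta^{2m-1-j}$. Hence $\int (Qu)v=0$ whenever $\Delta^mu=\Delta^mv=0$. Its symbol $(2\zeta\cdot\nabla)^{2m-1}\phi$ is not divisible by $\zeta\cdot\zeta$, whereas that of a gauge direction is.

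### 1.2. Elasticity

An *elasticity tensor* is a real field with $\mathsf C_{ijkl}=\mathsf C_{jikl}=\mathsf C_{klij}$ that is positive definite on symmetric matrices. Let $\varepsilon(u)$ be the symmetric gradient. The map $\Lambda_{\mathsf C}$ sends the boundary value of a solution of $\operatorname{div}(\mathsf C\varepsilon(u))=0$ to its traction.

For smooth isotropic tensors, $\Lambda_{\mathsf C}$ determines $\mathsf C$. This is due to Imanuvilov and Yamamoto [IY] for $n=2$. For $n=3$, following [NU, ER], it was obtained in the recent preprints [DD, O2]. For anisotropic conductivities, smooth uniqueness up to diffeomorphism has been announced in [O1].

For anisotropic elasticity, uniqueness is known for piecewise constant tensors with curved interfaces [CHN]. There is also a linearized result for transversely isotropic perturbations [YZ]. In the negative direction, the principal symbol of $\Lambda_{\mathsf C}$ does not determine $\mathsf C$ at a boundary point (see [NT]), and the linearized plate problem can have a kernel [I]. Inclusions neutral to particular loadings are classical; see [NP]. To my knowledge, no smooth interior perturbation was known to be exactly invisible under all loadings.

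**Theorem 3.** *Let $n\in\{2,3\}$ and let $\mathsf C_0$ be any constant isotropic elasticity tensor. There is a family of smooth elasticity tensors $\mathsf C\ne\mathsf C_0$, parametrized injectively by a free function of one variable, with the following properties.*

1. *$\mathsf C-\mathsf C_0$ is compactly supported in $B$, and can be arbitrarily small in $C^\infty$.*
2. *$\Lambda_{\mathsf C}=\Lambda_{\mathsf C_0}$.*
3. *No change of coordinates, combined with left and right multiplication by invertible matrix functions, turns the elasticity operator of $\mathsf C$ into an isotropic one.*

*For $n=2$ the analogous statement holds for the Kirchhoff plate operator $\operatorname{div}\operatorname{div}(\mathsf C\nabla^2u)$ and its Cauchy data.*

All the examples are rotation invariant. For each spherical harmonic, we describe the solutions regular at the origin by an ordinary differential equation of half the original order. We then deform these equations inside the ball, for all degrees at once, so that the full equation remains a partial differential equation of the required type.

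## 2. Proof of Theorem 1

Let $K=(-\Delta_{S^{n-1}}+(n-2)^2/4)^{1/2}$. On spherical harmonics of degree $\ell$ it equals $k=\ell+(n-2)/2$. Put
$$p(s)=\prod_{j=0}^{m-1}(s+m-1-2j).$$
Iterating $\Delta=r^{-2}\big((\partial_t+\frac{n-2}2)^2-K^2\big)$ gives
$$r^{m+n/2}\,\Delta^m\,r^{m-n/2}=p(\partial_t+K)\,p(\partial_t-K).$$

**Lemma 4.** *Let $\mathcal L$ be a smooth elliptic differential operator of order $2m$ with real principal symbol, equal to $\Delta^m$ outside a compact subset of $B\setminus\{0\}$. Suppose that, for each spherical harmonic $Y$, the operator $r^{m+n/2}\mathcal Lr^{m-n/2}$ acts on functions $v(t)Y$ as $M_+M_-$. Here $M_\pm$ are ordinary differential operators of order $m$ with nowhere vanishing leading coefficients, and $M_-=p(\partial_t-k)$ outside a compact subset of $(-\infty,0)$. Then $\mathcal C(\mathcal L)=\mathcal C(\Delta^m)$.*

*Proof.* Near the origin, the smooth solutions of $\Delta^mu=0$ with angular part $Y$ are spanned by $r^{\ell+2j}Y$, $0\le j<m$. If $u=r^{m-n/2}v(t)Y$, these are exactly the solutions of $p(\partial_t-k)v=0$.

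Let such a $u$ be a smooth solution of $\mathcal Lu=0$ in $B$. Then $M_-v$ vanishes for $t\ll0$ and is annihilated by $M_+$, so $M_-v=0$ everywhere. Conversely, every solution of $M_-v=0$ gives a smooth solution in $B$.

In particular, a solution with zero Dirichlet data has all its spherical harmonic components equal to zero. The Dirichlet problem in $B$ has index zero, so it is uniquely solvable. Near $t=0$, the equation $M_-v=0$ is the same as for $\Delta^m$. The two Dirichlet-to-Neumann maps on $\partial B$ therefore agree on spherical harmonics, and by continuity they are equal.

Finally, take a solution of either equation in $\Omega$. Replace it in $B$ by the solution of the other equation with the same Cauchy data. The result solves the other equation in $\Omega$ and is unchanged outside $B$. ∎

Write
$$p(\partial_t\pm K)=E\pm KO,$$
where $E$ and $O$ are polynomials in $\partial_t$ and $K^2$. They are commuting *differential* operators of orders $m$ and $m-1$. With $a$ denoting multiplication by $a(t)$, define
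$$\mathcal L_a=\Delta^m+r^{-m-n/2}\big(EaO+OaE+Oa^2O\big)r^{n/2-m}.\tag{2.1}$$
For $m=2$ we have $E=\partial_t^2+K^2-1$ and $O=2\partial_t$.

Since $(E+Oa)O=O(E+aO)$,
$$
\begin{aligned}
r^{m+n/2}\mathcal L_ar^{m-n/2}&=(E+Oa)(E+aO)-K^2O^2\\
&=(E+Oa+KO)(E+aO-KO).
\end{aligned}
$$
Lemma 4 gives $\mathcal C(\mathcal L_a)=\mathcal C(\Delta^m)$.

To distinguish the operators, replace $\nabla$ in principal parts by a complex vector $\zeta$ with $\zeta\cdot\zeta=0$. Then $\partial_t$ becomes $s=x\cdot\zeta$ and $K^2$ becomes $s^2$. So $E$ and $O$ become $2^{m-1}s^m$ and $2^{m-1}s^{m-1}$, and the part of $Q_a$ of order $2m-1$ becomes
$$a(\log r)\,r^{-2m}(2x\cdot\zeta)^{2m-1}.\tag{2.2}$$
A gauge transformation adds $2m(\zeta\cdot\zeta)^{m-1}\zeta\cdot\nabla g/g$, which is zero because $m\ge2$. Thus (2.2) is gauge invariant, and it determines $a$.

Smallness and reality follow from (2.1). With respect to $dt\,dS$ we have $E^*=(-1)^mE$ and $O^*=(-1)^{m-1}O$. Hence $\mathcal L_a^*=\mathcal L_{-\bar a}$ with respect to $dx$. ∎

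## 3. Proof of Theorem 3 in the plane

For a symmetric matrix $s$, written in the polar orthonormal frame, set
$$W_\kappa(s)=\kappa\,(s_{rr}-s_{\vartheta\vartheta})^2+4\kappa^{-1}s_{r\vartheta}^2+c_0\det s.$$
Every positive definite isotropic quadratic form is a multiple of $W_1$ for some $c_0\in(0,4)$. Fix $c_0$, and take any $\kappa(t)$ with
$$\kappa-1\in C_c^\infty((-\infty,0)),\qquad c_0/4<\kappa<4/c_0 .$$
Then $W_\kappa$ is smooth and positive definite.

**Plates.** Consider the energy $\int W_\kappa(\nabla^2\phi)\,dx$. The determinant is a null Lagrangian, so it does not affect the Euler–Lagrange equation (compare [CLM]). For $\phi=rv$ and $s=\nabla^2\phi$,
$$r(s_{rr}-s_{\vartheta\vartheta})=Ev,\qquad 2r\,s_{r\vartheta}=\partial_\vartheta Ov,$$
with $E,O$ as in Section 2 for $m=n=2$. The plate operator $\mathcal L$ therefore satisfies
$$r^3\mathcal L\,r=E\kappa E-K^2O\kappa^{-1}O=(E\kappa+KO)(E-\kappa^{-1}KO).$$
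By Lemma 4 it has the Cauchy data of $\Delta^2$. Its principal symbol is
$$\kappa(\zeta_r^2-\zeta_\vartheta^2)^2+4\kappa^{-1}\zeta_r^2\zeta_\vartheta^2.\tag{3.1}$$
This is the square of a quadratic form only where $\kappa=1$, which proves the statement for plates.

**Elasticity.** Let $W_\kappa$ now be the quadratic form of $\mathsf C^{-1}$, normalized so that $W_1$ corresponds to $\mathsf C_0^{-1}$. Divergence-free symmetric stresses in $B$ have the form $\operatorname{cof}\nabla^2\phi$, where $\phi$ is the Airy function. Since $W_\kappa(\operatorname{cof}s)=W_\kappa(s)$, the compatibility condition for the strain is $\mathcal L\phi=0$.

Given a smooth solution for $\mathsf C_0$, replace its Airy function by the solution of $\mathcal L\phi=0$ with the same Cauchy data on $\partial B$. By Holmgren's theorem the two functions agree near $\partial B$. So do the stresses, the strains and, after adding a rigid motion, the displacements. Hence $\Lambda_{\mathsf C}=\Lambda_{\mathsf C_0}$ for $B$, and then for $\Omega$ by gluing.

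By the identity for complementary minors, $\det(\sum_{j,l}\mathsf C_{ijkl}\zeta_j\zeta_l)$ is a positive multiple of $W_\kappa(\zeta^\perp\otimes\zeta^\perp)$, which is (3.1). For an isotropic operator this determinant is a multiple of the square of a quadratic form. The transformations in assertion 3 preserve that property, so assertion 3 holds whenever $\kappa\not\equiv1$. ∎

## 4. Proof of Theorem 3 in three dimensions

Notation in this section is independent of the others, and primes denote $d/dt$. Scale $\mathsf C_0$ so that its Lamé parameters are $\mu=1$ and $\lambda>-2/3$.

### 4.1. Separation of variables

Let $e_r=x/r$ and $\varepsilon_{rr}=e_r\cdot\varepsilon e_r$. We use tensors that are transversely isotropic about $e_r$, with Love moduli $A,C,F,L,N$ depending on $t$:
$$
\begin{aligned}
\mathsf C\varepsilon:\varepsilon={}&(A-2N)(\operatorname{tr}\varepsilon)^2+2N|\varepsilon|^2+2(F-A+2N)\,\varepsilon_{rr}\operatorname{tr}\varepsilon\\
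&+4(L-N)|\varepsilon e_r|^2+(A+C-2F-4L)\,\varepsilon_{rr}^2 .
\end{aligned}\tag{4.1}
$$
For $\mathsf C_0$ we have $A=C=\lambda+2$, $F=\lambda$ and $L=N=1$.

Let $Y$ belong to a real orthonormal basis of spherical harmonics, with degree $\ell$, and put $\Lambda=\ell(\ell+1)$. Write
$$u=U(t)Ye_r+V(t)\nabla_SY+Z(t)\,e_r\times\nabla_SY,\qquad \theta=2U-\Lambda V.$$
For $\ell=0$ only $U$ is present. Different $Y$ are orthogonal for the energy, and the energy of $u$ is $\int e^t(\mathcal E+\Lambda\mathcal T)\,dt$, where
$$
\begin{aligned}
\mathcal E&=CU'^2+2FU'\theta+(A-N)\theta^2+L\Lambda(V'-V+U)^2+N\Lambda(\Lambda-2)V^2,\\
\mathcal T&=L(Z'-Z)^2+N(\Lambda-2)Z^2 .
\end{aligned}
$$
Indeed, $r\varepsilon(u)$ has radial component $U'Y$ and tangential trace $\theta Y$. Twice its mixed component is $(V'-V+U)\nabla_SY+(Z'-Z)e_r\times\nabla_SY$. The remaining terms come from the trace-free Hessian of $Y$, whose squared $L^2$ norm is $\Lambda(\Lambda-2)/2$.

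Let $\Phi(t;U,V)$ be a quadratic form in $(U,V)$, and write $\Phi_U=2R$ and $\Phi_V=2\Lambda S$. Suppose that it solves the Riccati equation
$$
\Phi_t+\Phi=(A-N)\theta^2-\frac{(R-F\theta)^2}{C}+N\Lambda(\Lambda-2)V^2-\frac{\Lambda S^2}{L}-2\Lambda S(V-U).\tag{4.2}
$$
Completing squares gives, along any curve $(U(t),V(t))$,
$$\mathcal E=e^{-t}(e^t\Phi)'+\frac{(CU'+F\theta-R)^2}{C}+\frac{\Lambda\,(L(V'-V+U)-S)^2}{L}.$$
Similarly, if $z^2=LN$ and $z'=3(N-z)$, then
$$\mathcal T=e^{-t}\big(e^tz(\ell-1)Z^2\big)'+\frac{(L(Z'-Z)-z(\ell-1)Z)^2}{L}.$$
Under these conditions, every solution of
$$CU'+F\theta=R,\qquad L(V'-V+U)=S,\qquad L(Z'-Z)=z(\ell-1)Z\tag{4.3}$$
minimizes the energy under compactly supported variations. It therefore solves the elasticity system in $B\setminus\{0\}$.

### 4.2. Solving the Riccati equation for all degrees at once

The free function is $\psi(t)$. We require $\psi-1\in C_c^\infty((-2,-1))$ to be real and small in $C^2$. Define
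$$z=\psi+\psi',\qquad y=\psi+5\psi',\qquad N=z+z'/3,\qquad L=z^2/N,\qquad \omega=z/L .$$
Then
$$z'=3(N-z),\qquad y'+y=15N-14z.\tag{4.4}$$

We introduce three unknown functions $\alpha,\beta,\gamma$ of $t$, independent of $\ell$. They will stay close to the values
$$\alpha=\frac{\lambda+3}{3\lambda+7},\qquad \beta=1,\qquad \gamma=\frac{\lambda+4}{3\lambda+7}.\tag{4.5}$$
Set
$$\xi=(\ell-1)U,\qquad P=\frac{\theta+\beta\xi}{\alpha(\ell-1)+\gamma},\qquad \rho=(\ell-1)P,$$
$$J=3U-(\ell+2)V,\qquad \Psi=6U^2-6\Lambda UV+\Lambda(\ell+2)V^2 .$$
The denominator is positive for all $\ell\ge0$, since $\gamma>\alpha>0$. Our ansatz is
$$\Phi=P(\theta+\beta\xi)-z\Psi-y\,\xi U.\tag{4.6}$$
It gives
$$\theta=\alpha\rho+\gamma P-\beta\xi,\qquad R=2P+\beta\rho-3z\theta-y\xi,\qquad S=zJ-P.\tag{4.7}$$
By (4.4),
$$\Phi_t+\Phi=P(2\beta'\xi-\alpha'\rho-\gamma'P)+P(\theta+\beta\xi)-(3N-2z)\Psi-(15N-14z)\xi U.$$
Direct expansion gives the identities
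$$
\begin{aligned}
\Lambda(\Lambda-2)V^2-\Lambda J^2+3\Psi&=-\xi(6\theta+9\xi+15U),\\
\Lambda J(V-U)+\Psi&=-\xi(\theta+3\xi+7U),\\
\Lambda JP&=\rho(\theta+3\xi)+P(3\theta+7\xi),\\
\Lambda(V-U)P&=-\rho\xi-P(\theta+3\xi),\\
\Lambda P^2&=(\rho+P)(\rho+2P).
\end{aligned}
$$
Substitute these into (4.2). The terms in $\xi U$ cancel. With $\sigma=z(\theta+3\xi)-\rho$, the equation becomes
$$P(2\beta'\xi-\alpha'\rho-\gamma'P)=H,\tag{4.8}$$
where
$$
H=A\theta^2-\frac{(R-F\theta)^2}{C}+2\xi\sigma-\frac{\sigma^2}{L}
+P\Big[(14\omega-6-\beta)\xi+(6\omega-3)\theta-\frac{3\rho+2P}{L}\Big].
$$

By (4.7), $H$ is a quadratic form in $(\xi,\rho,P)$ **whose coefficients do not depend on $\ell$**. It suffices to solve (4.8) with $\xi,\rho,P$ treated as independent variables.

On the plane $P=0$ we have $R=a\xi-b\theta$ and $\sigma=b\xi-c\theta$, where
$$a=\frac{\beta^2}{\alpha}-y,\qquad b=3z-\frac\beta\alpha,\qquad c=\frac1\alpha-z.$$
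The coefficients of $\xi^2$, $\xi\theta$ and $\theta^2$ in $H|_{P=0}$ all vanish if we **define**
$$C=\frac{a^2L}{b(2L-b)},\qquad F=\frac{ac(L-b)}{b(2L-b)}-b,\qquad A=\frac{c^2L}{b(2L-b)}.\tag{4.9}$$
At (4.5) with $\psi=1$ we have $b=2/(\lambda+3)$ and $a=c=2-b$, all positive. There (4.9) gives the moduli of $\mathsf C_0$.

With this choice $H$ is divisible by $P$. Comparing the three coefficients of $H/P$ turns (4.8) into an ordinary differential equation
$$(\alpha,\beta,\gamma)'=f(\alpha,\beta,\gamma,y,z,N),\tag{4.10}$$
where $f$ is analytic near the base values. Any solution of (4.10) near those values solves (4.2) for every real $\ell$ for which the denominator of $P$ is nonzero.

### 4.3. The equation where $\psi=1$

Let $v=(p,q,1)$ be the vector in $(\xi,\rho,P)$-space on which $\theta=R=0$. Thus
$$\alpha q+\gamma=\beta p,\qquad \beta q+2=yp.\tag{4.11}$$
This system is uniquely solvable because $a\ne0$. At (4.5) with $y=1$, its solution is $p=-\frac12$, $q=-\frac52$.

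Write $H=Ph$ with $h$ linear, so that $\partial_vH=h+h(v)P$. On an interval where $\psi=1$, differentiating the formula for $H$ gives
$$\partial_vH=\Theta\,(\theta-\rho)+\Xi\,\xi+\Gamma P,$$
$$\Theta=2q-4p+3,\qquad \Xi=4q-6p+8-\beta,\qquad \Gamma=(8-\beta)p-3q-4.$$
All three coefficients vanish at (4.5). Evaluating at $v$ then gives $h(v)=0$, and so $h=0$. Thus (4.5) is an equilibrium.

In general, comparing the coefficients of $\xi$ and $\rho$ gives $2\beta'=\Xi-\beta\Theta$ and $\alpha'=(1-\alpha)\Theta$. Using $p=\beta q+2$, these read
$$\beta'=2(\beta-1)\big(1+(\beta-1)q\big),\qquad \alpha'=(1-\alpha)\big((2-4\beta)q-5\big).\tag{4.12}$$

We take the equilibrium (4.5) for $t\ge-1$ and solve (4.10) towards decreasing $t$. Then $\mathsf C=\mathsf C_0$ for $r\ge e^{-1}$. For small $\psi-1$, the solution reaches $t=-2$ and remains close to (4.5). To continue it smoothly to the centre we need a conservation law.

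### 4.4. A conservation law

**Lemma 5.** *As long as the solution remains near (4.5),*
$$\gamma(q+3)-2p-\tfrac54\alpha=\frac3{4z}.\tag{4.13}$$

*Proof.* The values $\ell=\frac12$ and $\ell=-\frac32$ give the same $\Lambda=\frac34$. Both are admissible in (4.6), since $\gamma-\frac12\alpha>0$ and $\gamma-\frac52\alpha$ is near $-\frac12$. The corresponding forms solve the same matrix Riccati equation (4.2). Their difference $\delta$ therefore solves a linear equation $\delta'=M_1\delta+\delta M_2$, so it has constant rank.

Put $\ell_0=1-\gamma/\alpha$ and $\eta=2-\beta\gamma/\alpha$. Partial fractions in $\ell$, with $\Lambda$ held fixed, give
$$\tfrac12(\Phi_{1/2}-\Phi_{-3/2})=aU^2-\tfrac34zV^2+\frac{(\eta U-\frac34V)^2}{\alpha(\frac34-\ell_0-\ell_0^2)}.$$
This form is degenerate exactly when
$$\alpha\big(\tfrac34-\ell_0-\ell_0^2\big)+\frac{\eta^2}{a}=\frac3{4z}.$$
By (4.11), $ap=-\eta$ and $\eta^2/a=-2p+\gamma q+\gamma^2/\alpha$. Also $\alpha(\ell_0+\ell_0^2)=2\alpha-3\gamma+\gamma^2/\alpha$. So degeneracy is equivalent to (4.13). It holds at (4.5), because $5\alpha-2\gamma=1$ there, and hence it persists. ∎

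### 4.5. Smoothness at the centre

For $t\le-2$ we have $y=z=L=N=1$. By (4.11), $\gamma=(\beta^2-\alpha)q+2\beta$, and (4.13) becomes
$$(\beta^2-\alpha)\,q(q+3)=-\tfrac54(1-\alpha)-6(\beta-1).$$
At $\beta=1$, this has the simple root $q=-\frac52$ for every $\alpha<1$. Hence $q$ is an analytic function of $(\alpha,\beta)$ near the base point, with $q(\alpha,1)=-\frac52$. The second equation in (4.12) therefore has the form
$$\alpha'=2(\beta-1)\,G(\alpha,\beta)$$
with $G$ analytic.

Put $s=r^2=e^{2t}$ and $\beta=1+sw$. Then (4.12) becomes
$$\frac{dw}{ds}=w^2\,q(\alpha,1+sw),\qquad \frac{d\alpha}{ds}=w\,G(\alpha,1+sw).$$
This system is regular at $s=0$, and $w=0$ with $\alpha$ constant is a solution. Our data at $s=e^{-4}$ are close to that solution. So our solution extends analytically across $[0,e^{-4}]$ and stays close to it. In particular, the solution of (4.10) exists for all $t$, the moduli are analytic in $r^2$ near the origin, and $\beta-1=O(r^2)$.

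When $\beta=1$ we have $a=c=2-b$, and then $F-A+2=0$. Hence $F-A+2=O(r^2)$. Moreover, (4.9) gives
$$A+C-2F-4=\frac{(a-c)^2}{b(2-b)}+\frac{2\,(ac-(2-b)^2)}{2-b},$$
and
$$a-c=\frac{\beta^2-1}{\alpha},\qquad ac-(2-b)^2=-\frac{(\beta-1)^2}{\alpha}.$$
So $A+C-2F-4=O(r^4)$.

Since $L=N$ here and $r^2\varepsilon_{rr}$ is polynomial in $x$, formula (4.1) shows that $\mathsf C$ is smooth at the origin. By continuous dependence for the two differential systems, $\mathsf C\to\mathsf C_0$ in $C^\infty$ as $\psi\to1$ in $C^\infty$. Smallness of $\psi-1$ in $C^2$ already makes $\mathsf C$ uniformly close to $\mathsf C_0$, and hence positive definite.

### 4.6. Equality of the boundary maps

As $t\to-\infty$, we have $\beta\to1$ and $5\alpha-2\gamma\to1$. The limit is therefore of the form (4.5), with a nearby value $\tilde\lambda$ in place of $\lambda$. We compute the exponents of (4.3) at this limit.

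Let $\varphi=\theta+\xi=(\ell+1)(U-\ell V)$. The definition of $P$ reads $(3\tilde\lambda+7)\varphi=((\tilde\lambda+3)\ell+1)P$. Hence
$$R+2\theta=(\ell+1)P-\varphi=(\tilde\lambda+2)(3\varphi-\ell P).$$
The limiting system is
$$U'=3\varphi-\ell P-\theta,\qquad V'=2U-(\ell+1)V-P,\qquad Z'=\ell Z.$$
It follows that $\varphi'=(\ell+1)\varphi$, and that $V'-(\ell-1)V$ is a multiple of $\varphi$. The exponents are thus $\ell+1,\ell-1,\ell$ for $\ell\ge1$. For $\ell=0$ the only exponent is $1$.

None of these is negative. Every solution of the actual system (4.3), together with its $t$-derivative, is therefore $O(e^{-t/4})$ as $t\to-\infty$. So $u\in H^1(B)$. A point has zero capacity, so $u$ solves the elasticity system in all of $B$.

We may prescribe $(U,V,Z)$ arbitrarily at $t=0$. For $t>-1$, the system (4.3) is the same as for $\psi\equiv1$, which gives $\mathsf C_0$. Thus the solutions for $\mathsf C$ and $\mathsf C_0$ with the same vector spherical harmonic as boundary value coincide near $\partial B$. By density, $\Lambda_{\mathsf C}=\Lambda_{\mathsf C_0}$ for $B$. Gluing gives the same for $\Omega$.

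### 4.7. Nontriviality

The tensor determines $z=\sqrt{LN}=\psi+\psi'$, and hence $\psi$. So the parametrization is injective.

Let $\zeta_r$ be the radial component of a covector and $\zeta_T$ the length of its tangential part. Up to sign, the determinant of the principal symbol is
$$(L\zeta_r^2+N\zeta_T^2)\Big[(C\zeta_r^2+L\zeta_T^2)(L\zeta_r^2+A\zeta_T^2)-(F+L)^2\zeta_r^2\zeta_T^2\Big].$$
Suppose assertion 3 fails. Then at each point this is a multiple of the cube of a quadratic form. The first factor is irreducible, so the bracket is a multiple of its square. This forces $A/C=(N/L)^2$. By (4.9) and $LN=z^2$, we obtain $N=z\sqrt{c/a}$.

With this substitution, (4.4) and (4.10) form a smooth autonomous system for $(\alpha,\beta,\gamma,y,z)$. Our solution is constant for $t>-1$, so it is constant everywhere, and $\psi\equiv1$. Thus assertion 3 holds for every $\psi\not\equiv1$. ∎

## 5. Proof of Theorem 2

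The use of holomorphic dependence on the null direction goes back to Eskin [E]; see also Cekić [C]. Transfer of solutions followed by a weak limit is also used for isotropic elasticity in [O2], as described in [DD].

Extend both operators to $\mathbb R^n$ within the class (1.1), so that they agree outside $\Omega$. Fix balls with $\overline\Omega\subset D\Subset D'$. Let
$$\mathcal N=\{\zeta\in\mathbb C^n\setminus\{0\}:\zeta\cdot\zeta=0\},\qquad X=2\zeta\cdot\nabla.$$
We use two known facts, each for fixed $\zeta\in\mathcal N$.

**(F1)** *Convexified Carleman estimate* [ST, Lemma 2.1]. Let $\phi=-\tau\operatorname{Re}\zeta\cdot x+(\operatorname{Re}\zeta\cdot x)^2/(2\epsilon)$ and
$$\|w\|_s=\sum_{|\alpha|\le s}\tau^{s-|\alpha|}\|e^\phi\partial^\alpha w\|_{L^2}.$$
For integers $s\ge0$, for $\tau^{-1}\ll\epsilon\ll1$ and for $w\in C_c^\infty(D')$, we have $\|w\|_{s+1}\le C_s\sqrt\epsilon\,\|\Delta w\|_s$.

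**(F2)** *Fundamental matrices* [E, ER]. For every smooth matrix function $A$ there is a smooth invertible matrix function $F$ on $\overline{D'}$ with $XF=AF$.

**Step 1: weights.** Every differential operator has a unique expansion
$$R=\sum H_{l,j}(x,\nabla)\Delta^j,$$
where $H_{l,j}(x,\cdot)$ is a homogeneous harmonic polynomial of degree $l$. Its *weight* is the largest $l+j$ that occurs. Weight is subadditive under composition, because commuting with $\Delta$ raises the order by at most one. The class (1.1) consists of the operators of weight $m$ with principal part $\Delta^m$. It is closed under transposition and gauge transformations.

If $R$ has weight at most $k$, then
$$R^\tau=\tau^{-k}e^{-\tau\zeta\cdot x}Re^{\tau\zeta\cdot x}$$
is a polynomial in $1/\tau$ with constant term
$$R_\zeta=\sum_{l+j=k}H_{l,j}(x,\zeta)X^j.$$
A harmonic polynomial that vanishes on $\mathcal N$ is zero. So if $R_\zeta=0$ for all $\zeta\in\mathcal N$, then $R$ has weight at most $k-1$. For $k=0$ this means $R=0$.

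Write $P_i=(\mathcal L_i)_\zeta$, taking $k=m$. This operator is monic of degree $m$ in $X$. With $\mathbf b=(b,Xb,\dots,X^{m-1}b)^T$, the equation $P_ib=0$ is a companion system $X\mathbf b=A_i\mathbf b$. Let $F_i$ be a fundamental matrix given by (F2).

**Step 2: special solutions.** Iterating (F1) gives
$$\|\Delta^jw\|_{m-j}\le(C\sqrt\epsilon)^{m-j}\|\Delta^mw\|_0.$$
For a fixed small $\epsilon$, the lower-order terms in (1.1) can be absorbed. For large $\tau$ we obtain
$$\|w\|_{L^2}\le C\|\mathcal L_i^\tau w\|_{L^2},\qquad w\in H_0^{2m}(D').\tag{5.1}$$
The same estimate holds for the transpose. By duality, $\mathcal L_i^\tau w=f$ has a solution in $D'$ with $\|w\|_{L^2}\le C\|f\|_{L^2}$.

By (F2) and the Cauchy transform, $P_1$ is surjective on $C^\infty(\overline{D'})$. So any smooth solution of $P_1b=0$ is the leading term of a formal solution in powers of $1/\tau$. Truncate this series at high order and correct the error by the preceding solvability. Interior elliptic estimates lose only a fixed power of $\tau$. We obtain functions $b_\tau$ with
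$$\mathcal L_1^\tau b_\tau=0,\qquad b_\tau\to b\ \text{ in }H^{2m}(D).$$

**Step 3: transfer.** Suppose that $R=\mathcal L_1-\mathcal L_2$ has weight at most $m-d$, where $0\le d\le m$. Define $R^\tau$ and $R_\zeta$ with $k=m-d$.

Since the Cauchy data agree, $\mathcal L_2$ has a solution $e^{\tau\zeta\cdot x}(b_\tau+\tau^{-d}w_\tau)$ with $w_\tau\in H_0^{2m}(\Omega)$. Then $\mathcal L_2^\tau w_\tau=R^\tau b_\tau$. By (5.1), a subsequence of $w_\tau$ converges weakly in $L^2$ to a function $w$ with
$$P_2w=R_\zeta b,\qquad \operatorname{supp}w\subset\overline\Omega.\tag{5.2}$$

The operator $R_\zeta$ has degree less than $m$ in $X$. So (5.2) reads $(X-A_2)\mathbf w=G\mathbf b$, where the last row of $G$ lists the coefficients of $R_\zeta$ and the other rows vanish. Apply this to each column of $F_1$, and multiply the resulting matrix on the right by $F_1^{-1}$. We obtain a matrix distribution $T$, supported in $\overline\Omega$, with
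$$\mathcal D_\zeta T:=XT-A_2T+TA_1=G.\tag{5.3}$$

Equivalently, $X(F_2^{-1}TF_1)=F_2^{-1}GF_1$. Convolving with a fundamental solution of $X$ shows that $T$ is smooth and is the only solution supported in $\overline\Omega$. In the same way, (5.2) has only one solution, namely
$$w=\sum_{j=0}^{m-1}T_{0j}(x,\zeta)X^jb.\tag{5.4}$$

**Step 4: dependence on $\zeta$.** For $M>0$, the operator $\widetilde X=e^{M|x|^2}Xe^{-M|x|^2}$ satisfies $[\widetilde X^*,\widetilde X]=16M|\zeta|^2$. Hence $\|\widetilde XS\|\ge4\sqrt M|\zeta|\,\|S\|$ for smooth compactly supported $S$. Taking $M$ large and then commuting with derivatives gives
$$\|S\|_{H^s}\le C_s\|\mathcal D_\zeta S\|_{H^s},\qquad \operatorname{supp}S\subset\overline\Omega,$$
for all integers $s\ge0$, locally uniformly in $\zeta$.

Both $\mathcal D_\zeta$ and $G$ are polynomial in $\zeta$. Apply the estimate successively to $T$, to its differences, and to differences of its difference quotients in holomorphic coordinates on $\mathcal N$. This shows that $T$ is locally bounded, continuous and complex differentiable with values in every $H^s$. Thus $T(x,\cdot)$ is holomorphic on $\mathcal N$.

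Replacing $\zeta$ by $c\zeta$ multiplies $P_i$ by $c^m$ and $R_\zeta$ by $c^{m-d}$. By (5.2), (5.4) and the invertibility of $F_1$, the function $T_{0j}$ is homogeneous of degree $-d-j$.

Since $n\ge3$, the quadric $\mathcal N/\mathbb C^*$ is compact and connected. So $\zeta_1^{d+j}T_{0j}$ is independent of $\zeta$. If $d+j>0$, it vanishes at the points of $\mathcal N$ with $\zeta_1=0$. We conclude that
$$T_{0j}=0\ \text{ if }d+j>0,\qquad T_{00}=T_{00}(x)\ \text{ if }d=0.\tag{5.5}$$

**Step 5: conclusion.** First take $d=0$ and put $g=1+T_{00}$. This function is smooth, independent of $\zeta$, and equal to $1$ outside $\Omega$. Since $R_\zeta=P_1-P_2$, equations (5.2)–(5.5) give $P_2(gb)=0$ whenever $P_1b=0$. The operator $P_2g-gP_1$ has degree less than $m$ in $X$ and annihilates all these $b$. As $F_1$ is invertible, $P_2g=gP_1$.

By symmetry, $P_1\tilde g=\tilde gP_2$ for a function $\tilde g$ of the same kind. Then $\tilde gg$ commutes with $P_1$, so $X(\tilde gg)=0$ for all $\zeta\in\mathcal N$. Hence $\tilde gg=1$, and $g$ has no zeros.

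Replace $\mathcal L_2$ by $g^{-1}\mathcal L_2g$. The Cauchy data are unchanged, and now $P_1=P_2$ for all $\zeta$. So $R$ has weight at most $m-1$.

For $d\ge1$, (5.5) gives $w=0$. Thus $R_\zeta b=0$ for all solutions $b$, and so $R_\zeta=0$. By Step 1 the weight of $R$ drops again. After finitely many steps $R=0$. ∎
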